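\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}

\begin{document}
\title{Reduced subwords and lattice quotients of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 06B10}

\begin{abstract}
We show that every almost alternating word in the generators of a Coxeter group defines, through its reduced subwords for an element $w$, a lattice congruence of the weak order interval $[1,w]$.
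We determine the edges this congruence contracts and the Hasse diagram of its quotient.
The Cambrian congruences arise from one particular family of words.
These results prove the conjectures of Bergeron, Cartier, Ceballos and Pilaud on subword complexes of finite Coxeter groups, previously known in type~A, and extend them to infinite groups and to a larger class of words.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

Let $c$ be a Coxeter element of a finite Coxeter group $W$.
Reading~\cite{sort_camb} proved that the $c$-sortable elements are the bottom elements of a lattice congruence $\Theta_c$ of the weak order, and that $\Theta_c$ is the Cambrian congruence of~\cite{cambrian}.
Reading and Speyer~\cite{RS} later developed the theory of sortable elements in infinite Coxeter groups.
In another direction, Pilaud and Stump~\cite{PS} described $\Theta_c$ in terms of the subword complexes of Knutson and Miller~\cite{KM}.
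Their description makes sense for any word, and this paper concerns the words for which it yields a lattice congruence.

Let $(W,S)$ be any Coxeter system, with simple roots $\alpha_s$ and positive roots $\Phi^+$.
Let $Q=q_1\cdots q_n$ be a word in $S$.
A \emph{reduced subword} for $w\in W$ is a set $P$ of positions whose letters form a reduced word for $w$.
If there is one, we say that $Q$ \emph{contains} $w$.
Write $u_k$ for the product of the letters of $P$ in positions less than $k$, and call $\rt(k)=u_k\alpha_{q_k}$ the \emph{root} of position $k$.
The positions not in $P$ are its \emph{skips}, and their roots are its \emph{skip roots}.
For each $x$ in the weak order interval $[1,w]$, exactly one reduced subword $P_x$ for $w$ has all of its skip roots in $x\Phi^+$ (Proposition~\ref{Px}).
Let $\Theta_{Q,w}$ be the equivalence relation on $[1,w]$ in which $x\equiv y$ means $P_x=P_y$.

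When $W$ is finite and $w_0(c)$ is the $c$-sorting word for the longest element $w_0$, the relation $\Theta_{c\,w_0(c),\,w_0}$ is $\Theta_c$ \cite[Section~6]{PS}.
In general $\Theta_{Q,w}$ is not a congruence.
Call $Q$ \emph{alternating} if, for all noncommuting $s,t\in S$, exactly one $s$ occurs between any two consecutive occurrences of $t$.
Bergeron, Cartier, Ceballos and Pilaud~\cite{BCCP} conjectured that $\Theta_{Q,w}$ is a congruence whenever $W$ is finite and $Q$ is alternating.
In type A, this was proved by Pilaud~\cite{Pilaud} for the words associated to multitriangulations, in~\cite{BCCP} for the words associated to triangular pipe dreams, and by Cartier~\cite{Cartier} for all alternating words.
These arguments rely on planar pictures of subwords.

We call $Q$ \emph{almost alternating} if, for all noncommuting $s,t\in S$, \emph{at most} one $s$ occurs between any two consecutive occurrences of $t$.
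Our first main result contains the conjecture.

\begin{theorem}
\label{cong}
Let $W$ be any Coxeter group, finite or infinite, and let $Q$ be an almost alternating word containing $w$.
Then $\Theta_{Q,w}$ is a lattice congruence of $[1,w]$.
\end{theorem}

The hypothesis on $Q$ passes to \emph{factors}, that is, to subwords occupying consecutive positions.
In two broad settings, no weaker hypothesis with this property suffices.

\begin{theorem}
\label{converse}
Suppose that $W$ is simply laced, or that $W$ is finite and $Q$ contains $w_0$.
Then $Q$ is almost alternating if and only if $\Theta_{Q',w}$ is a lattice congruence for every factor $Q'$ of $Q$ and every $w$ contained in $Q'$.
\end{theorem}

We also determine the cover relations of the quotient.
(A \emph{flip} exchanges a skip with a position of the subword; see Section~\ref{sub sec}.)

\begin{theorem}
\label{hasse}
Let $Q$ be an almost alternating word containing $w$, and let $x,x'\le w$.
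The class of $x'$ covers the class of $x$ in $[1,w]/\Theta_{Q,w}$ if and only if $P_{x'}$ is obtained from $P_x$ by flipping a skip whose root is positive and spans an extreme ray of the cone generated by the skip roots of $P_x$.
\end{theorem}

In the language of~\cite{BCCP}, the Hasse diagram is the graph of extremal increasing flips between strongly acyclic facets.
Thus Theorems~\ref{cong} and~\ref{hasse} prove the first two of the five conjectures in the introduction of~\cite{BCCP}.
As explained there, the other three follow from these.
For instance, if $W$ is finite and $Q$ is an alternating word containing $w_0$, then the oriented graph of the brick polytope of $Q$ is the Hasse diagram of a lattice quotient of the weak order.

Our second main result identifies $\Theta_{Q,w}$ among all congruences, as \cite[Theorem~1.4]{sort_camb} does for $\Theta_c$.
Call an edge $y\lessdot yt$ of $[1,w]$ \emph{skippable} if $Q$ can be written as $Q_1\,t\,Q_2$, where $Q_1$ contains $y$ and $Q_2$ contains $y^{-1}w$.
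An equivalence relation \emph{contracts} an edge if the two ends of the edge are equivalent.
Shards are recalled in Section~\ref{shard sec}.

\begin{theorem}
\label{identify}
Let $Q$ be an almost alternating word containing $w$.
Then $\Theta_{Q,w}$ is the unique coarsest lattice congruence of $[1,w]$ that contracts no skippable edge.
It contracts an edge if and only if no skippable edge lies in the same shard.
\end{theorem}

The words $c^kw_0(c)$ define the multi-cluster complexes of~\cite{CLS}.
They give a version of Pilaud's $k$-twist congruences~\cite{Pilaud} in every finite type.

\begin{cor}
\label{multi}
Let $W$ be finite.
For each $k\ge1$, the relation $\Theta_c^k=\Theta_{c^kw_0(c),\,w_0}$ is a lattice congruence of the weak order on $W$, and $\Theta_c^{k+1}$ refines $\Theta_c^k$.
The quotient is the $c$-Cambrian lattice for $k=1$ and the weak order itself for $k\ge\ell(w_0)$.
\end{cor}

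The proofs are uniform.
Their main ingredient is a linear relation among the roots of a subword (Proposition~\ref{identity}), which does the work done in type A by the planar pictures.
One result of~\cite{sort_camb} does not extend: the bottom elements of $\Theta_c^2$ need not form a sublattice (Example~\ref{not sub}).

\begin{example}
Let $W=B_2$ with $S=\set{s,t}$, and take $c=st$, $Q=c\,w_0(c)=ststst$ and $w=w_0$.
For $x=1,s,st,sts,w_0$, the skips of $P_x$ are respectively $\set{1,2}$, $\set{2,3}$, $\set{3,4}$, $\set{4,5}$, $\set{5,6}$.
The remaining reduced subword has skips $\set{1,6}$ and skip roots $\alpha_s,-\alpha_t$.
It is $P_x$ for $x=t,ts,tst$, and these elements form the only nontrivial class of $\Theta_c$.
The skippable edges are $1\lessdot t$ and the four edges of the maximal chain through $s$.
The edge $tst\lessdot w_0$ is not skippable, but it lies in the same shard as $1\lessdot s$.
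\end{example}

\begin{example}
Let $W=A_2$ and $Q=stts$, which is not almost alternating.
The classes of $\Theta_{Q,w_0}$ are $\set{1,s,t}$ and $\set{st,ts,w_0}$, so $\Theta_{Q,w_0}$ is not a congruence.
\end{example}

\section{Reduced subwords}
\label{sub sec}

This section fixes notation and establishes the properties of $\Theta_{Q,w}$ that hold for every word.
For the basic facts on Coxeter groups used below, see \cite[Chapters 1--4]{BB}.

Let $V$ be the real vector space with basis $\set{\alpha_s:s\in S}$, and write $[\xi:\alpha_s]$ for the coefficient of $\alpha_s$ in $\xi\in V$.
Let $K$ be the symmetric bilinear form with $K(\alpha_s,\alpha_t)=-2\cos(\pi/m(s,t))$, where $m(s,t)\le\infty$ is the order of $st$.
The reflection associated to a root $\beta$ acts by $s_\beta\xi=\xi-K(\beta,\xi)\beta$.

A root $\gamma$ is \emph{positive at} $x\in W$ if $x^{-1}\gamma\in\Phi^+$, and \emph{negative at} $x$ otherwise.
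Let $\Sep(x,y)$ be the set of roots that are positive at $x$ and negative at $y$, and let $\Inv(x)=\Sep(1,x)$.
A \emph{geodesic} from $x$ to $y$ is a sequence $x=x_0,\ldots,x_p=y$ with $x_i=x_{i-1}s_i$, where $s_1\cdots s_p$ is a reduced word.
The roots $x_{i-1}\alpha_{s_i}$ then list $\Sep(x,y)$ without repetition.
A root that is positive at both ends of a geodesic is positive all along it.

The weak order is defined by containment of the sets $\Inv(x)$.
The \emph{root} of an edge $x\lessdot xs$ is $x\alpha_s$.
Each interval $[1,w]$ is a finite lattice and contains every geodesic between two of its elements.
If distinct elements $xs$ and $xt$ cover $x$ and have a common upper bound, then $m(s,t)<\infty$ and $xs\join xt=x\,w_0(s,t)$, where $w_0(s,t)$ is the longest element of the subgroup generated by $s$ and $t$.

Since $s$ permutes $\Phi^+-\set{\alpha_s}$, we have part (i) of the following lemma, and (ii) follows from (i).

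\begin{lemma}
\label{wall}
Let $\beta=x\alpha_s$.
\begin{enumerate}
\item[(i)] For each root $\gamma\neq\pm\beta$, the sign of $\gamma$ at $x$, the sign of $\gamma$ at $xs$ and the sign of $s_\beta\gamma$ at $x$ all agree.
\item[(ii)] If also $\beta=y\alpha_t$, then $\Sep(x,y)$ is stable under $s_\beta$.
\end{enumerate}
\end{lemma}

For $J\subseteq S$, let $f_{x,J}$ be the linear functional sending $x\alpha_q$ to $0$ for $q\in J$ and to $1$ for $q\in S-J$.
If a root $\gamma$ is not in the span of $\set{x\alpha_q:q\in J}$, then $f_{x,J}(\gamma)$ is nonzero and has the sign of $\gamma$ at $x$.

Now let $Q$ be any word containing $w$, and let $P$ be a reduced subword for $w$.
The roots of the positions in $P$ list $\Inv(w)$.
For $\beta\in\Inv(w)$, a \emph{$\beta$-position} is a position $k$ with $\rt(k)=\pm\beta$.
Exactly one $\beta$-position $e$ lies in $P$.
Because $\rt(k)$ is positive at $u_k$, the $\beta$-positions $k\le e$ have root $\beta$ and the others have root $-\beta$.

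If $e'\neq e$ is a $\beta$-position, then to \emph{flip} $e'$ is to replace $P$ by $(P-\set{e})\cup\set{e'}$, as in~\cite{CLS}.
This multiplies $u_k$ and $\rt(k)$ on the left by $s_\beta$ for $\min(e,e')<k\le\max(e,e')$, and leaves them unchanged for all other $k$.
The result is therefore a reduced subword for $w$ with the same $\beta$-positions.
In this way the reduced subwords for $w$ are partitioned into \emph{$\beta$-families}, each having one member for each of its $\beta$-positions.

For finite $W$, the next proposition is essentially contained in~\cite{BCCP}; see also~\cite{JS,PS}.

\begin{proposition}
\label{Px}
Let $Q$ be any word containing $w$.
\begin{enumerate}
\item[(i)] For each $x\le w$ there is a unique reduced subword $P_x$ for $w$ whose skip roots are all positive at $x$.
\item[(ii)] Let $x\lessdot xs$ be an edge of $[1,w]$ with root $\beta$.
Then $P_x$ and $P_{xs}$ lie in the same $\beta$-family, with $P_x$ using the last $\beta$-position and $P_{xs}$ using the first.
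Thus $x\equiv xs$ if and only if there is only one $\beta$-position, or equivalently, $\beta$ is not a skip root of $P_x$.
\item[(iii)] Each class of $\Theta_{Q,w}$ contains every geodesic between two of its elements.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $x=1$.
If a skip $k$ has a negative root $-\beta$, then $\beta\in\Inv(u_k)\subseteq\Inv(w)$, and flipping $k$ increases the sum of the positions in $P$.
So a reduced subword maximizing this sum has only positive skip roots.
Conversely, if all skip roots are positive, then $k\in P$ exactly when $\ell(u_{k+1}q_k)<\ell(u_{k+1})$.
This determines $P$ from right to left, starting with $u_{n+1}=w$.

Now take an edge as in (ii).
Call a $\beta$-family \emph{good} if the skip roots other than $\pm\beta$ of one of its members are positive at $x$.
By Lemma~\ref{wall}(i), this condition does not depend on the member chosen, and it is unchanged if $x$ is replaced by $xs$.
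Hence the subwords whose skip roots are all positive at $x$ are the members of good families that use the last $\beta$-position.
Those whose skip roots are all positive at $xs$ are the members of good families that use the first.
Induction on $\ell(x)$ now gives (i) and (ii).
Part (iii) holds because a class consists of the elements of $[1,w]$ at which certain roots are positive.
\end{proof}

The following symmetry plays the role of \cite[Proposition~1.3]{sort_camb}.

\begin{proposition}
\label{anti}
Let $\overline Q$ be the reverse of $Q$.
The anti-isomorphism $x\mapsto w^{-1}x$ from $[1,w]$ to $[1,w^{-1}]$ carries $\Theta_{Q,w}$ to $\Theta_{\overline Q,w^{-1}}$.
\end{proposition}

\begin{proof}
Reversal takes reduced subwords of $Q$ for $w$ bijectively to reduced subwords of $\overline Q$ for $w^{-1}$, and it replaces each skip root $\gamma$ by $w^{-1}\gamma$.
The sign of $\gamma$ at $x$ is the sign of $w^{-1}\gamma$ at $w^{-1}x$.
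\end{proof}

\section{Almost alternating words}
\label{alt sec}

Throughout this section and the next, $Q$ is almost alternating.
Here we attach a skew-symmetric form to each position of $Q$ and use these forms to prove the linear relation on which the paper rests.
The forms are modeled on the form $\omega_c$ of Reading and Speyer~\cite{RS}.

Let $d_k(s)$ be twice the number of occurrences of $s$ in $q_1\cdots q_{k-1}$.
Given integers $\eta_1(s,t)=-\eta_1(t,s)$ for $s,t\in S$, put
\[\eta_k(s,t)=\eta_1(s,t)-d_k(s)+d_k(t).\]
Say that a letter $t$ \emph{surrounds} $k$ if it occurs both before and after position $k$.
We choose $\eta_1$ so that
\begin{equation}
\label{eta}
\eta_k(q_k,t)=1\quad\text{whenever $t$ surrounds $k$ and does not commute with $q_k$.}
\end{equation}
To see that this is possible, fix noncommuting $s$ and $t$, delete all other letters from $Q$, and break what remains into maximal \emph{runs} of equal letters.
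Condition~\eqref{eta} concerns the letters outside the first and last runs, and these alternate by hypothesis.
If there are any, choose $\eta_1(s,t)$ so that \eqref{eta} holds at the first of them.
Passing an $s$ then changes $\eta(s,t)=1$ into $\eta(t,s)=1$, and passing a $t$ changes it back, so \eqref{eta} holds at all of them.

Define skew-symmetric bilinear forms $\Omega_k$ and linear maps $D_k$ on $V$ by
\[\Omega_k(\alpha_s,\alpha_t)=\eta_k(s,t)K(\alpha_s,\alpha_t)\qquad\text{and}\qquad D_k\alpha_s=d_k(s)\alpha_s.\]
Checking on basis vectors, and writing $s=q_k$, we find that
\begin{align}
\Omega_k(\xi,\zeta)&=\Omega_1(\xi,\zeta)-K(D_k\xi,\zeta)+K(\xi,D_k\zeta),\label{Omega k}\\
\Omega_{k+1}(\xi,\zeta)&=\Omega_k(\xi,\zeta)-2[\xi:\alpha_s]K(\alpha_s,\zeta)+2[\zeta:\alpha_s]K(\alpha_s,\xi).\label{Omega step}
\end{align}
A vector $\xi$ is \emph{admissible at $k$} if every $t\neq q_k$ with $[\xi:\alpha_t]\neq0$ surrounds $k$.

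\begin{lemma}
\label{Omega}
Let $s=q_k$, and let $\xi$ and $\zeta$ be admissible at $k$.
\begin{enumerate}
\item[(i)] $\Omega_k(\alpha_s,\xi)=-\Omega_{k+1}(\alpha_s,\xi)=K(\alpha_s,\xi)-2[\xi:\alpha_s]$.
\item[(ii)] $\Omega_{k+1}(s\xi,s\zeta)=\Omega_k(\xi,\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eta}, $\Omega_k(\alpha_s,\xi)=\sum_{t\neq s}[\xi:\alpha_t]K(\alpha_s,\alpha_t)$.
Together with \eqref{Omega step}, this gives (i).
By skew-symmetry,
\[\Omega_{k+1}(s\xi,s\zeta)=\Omega_{k+1}(\xi,\zeta)-K(\alpha_s,\xi)\,\Omega_{k+1}(\alpha_s,\zeta)+K(\alpha_s,\zeta)\,\Omega_{k+1}(\alpha_s,\xi).\]
Substituting (i) and \eqref{Omega step} gives (ii).
\end{proof}

Let $a<b$ be positions and let $\delta$ be a root.
A \emph{$\delta$-walk from $a$ to $b$} is a sequence $v_{a+1},\ldots,v_b$ in $W$ such that $v_{k+1}\in\set{v_k,v_kq_k}$ for $a<k<b$ and
\[v_{a+1}\alpha_{q_a}=v_b\alpha_{q_b}=\delta.\]
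The walk \emph{skips} a position $k$ with $a<k<b$ if $v_{k+1}=v_k$, and \emph{uses} it otherwise.
The letters used need not form a reduced word.
We write
\[\delta_k=v_k^{-1}\delta,\qquad h(k)=[\delta_k:\alpha_{q_k}],\qquad \gamma_k=v_k\alpha_{q_k}.\]

\begin{lemma}
\label{admissible}
In a $\delta$-walk from $a$ to $b$, the vector $\delta_k$ is admissible at $k$ for $a<k<b$.
\end{lemma}

\begin{proof}
The vector $\delta_k$ is obtained from $\alpha_{q_a}$ by applying some of $q_{a+1},\ldots,q_{k-1}$.
It is also obtained from $\alpha_{q_b}$ by applying some of $q_{b-1},\ldots,q_k$.
Applying $t$ changes only the coefficient of $\alpha_t$.
\end{proof}

\begin{proposition}
\label{identity}
Every $\delta$-walk from $a$ to $b$ satisfies
\[2\sum_{k\text{ \rm skipped}}h(k)\,\gamma_k+\sum_{k\text{ \rm used}}K(\gamma_k,\delta)\,\gamma_k=\lambda\delta,\]
where the real number $\lambda$ depends only on $Q$, $a$, $b$ and $v_{a+1}^{-1}v_b$.
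\end{proposition}

\begin{proof}
Translating the walk on the left, we may assume that $v_{a+1}=1$, so $\delta=\alpha_{q_a}$.
Put $p_k=v_kD_k\delta_k$.
Then $p_{a+1}=d_{a+1}(q_a)\delta$ and $p_b=d_b(q_b)\delta$.
If $k$ is skipped, then $p_{k+1}-p_k=2h(k)\gamma_k$.

Suppose $k$ is used.
Write $s=q_k$ and $\kappa=K(\alpha_s,\delta_k)=K(\gamma_k,\delta)$.
Then $\delta_{k+1}=\delta_k-\kappa\alpha_s$, so
\[D_{k+1}\delta_{k+1}=D_k\delta_k+\bigl(2h(k)-2\kappa-d_k(s)\kappa\bigr)\alpha_s.\]
Applying $v_{k+1}=v_ks$, and then \eqref{Omega k}, we obtain
\begin{align*}
p_{k+1}-p_k&=\bigl(d_k(s)\kappa-K(\alpha_s,D_k\delta_k)+2\kappa-2h(k)\bigr)\gamma_k\\
&=\bigl(\Omega_1(\alpha_s,\delta_k)-\Omega_k(\alpha_s,\delta_k)+2\kappa-2h(k)\bigr)\gamma_k.
\end{align*}
By Lemmas~\ref{admissible} and~\ref{Omega}(i), this equals $\bigl(\Omega_1(\alpha_s,\delta_k)+\kappa\bigr)\gamma_k$.
Summing over $k$, we see that it is enough to prove
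\begin{equation}
\label{cocycle}
\sum_{k\text{ used}}\Omega_1(\alpha_{q_k},\delta_k)\,\gamma_k=\mu\delta,
\end{equation}
with $\mu$ depending only on $\eta_1$, $q_b$ and $v_b$.

To do so, we deform the reflection representation through nonsymmetric Cartan matrices (cf.~\cite{Vinberg}).
For $\tau\in\R$, let $K_\tau$ be the bilinear form with $K_\tau(\alpha_s,\alpha_t)=\exp(\tau\eta_1(s,t))K(\alpha_s,\alpha_t)$, and let
\[\rho_\tau(s)\xi=\xi-K_\tau(\alpha_s,\xi)\alpha_s.\]
Each $\rho_\tau(s)$ is an involution with $(-1)$-eigenspace $\R\alpha_s$.
Suppose $s\neq t$ and $m(s,t)<\infty$.
In the basis $\alpha_s$, $\exp(-\tau\eta_1(s,t))\alpha_t$ of the plane spanned by $\alpha_s$ and $\alpha_t$, the maps $\rho_\tau(s)$ and $\rho_\tau(t)$ have matrices independent of $\tau$.
The form $K_\tau$ is nondegenerate on this plane, so the two maps fix a common complement pointwise.
Thus the Coxeter relations hold, and $\rho_\tau$ is a representation of $W$.

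Since $v_bq_bv_b^{-1}=q_a$, comparing $(-1)$-eigenspaces gives $\rho_\tau(v_b)\alpha_{q_b}=g(\tau)\delta$ for a smooth function $g$ determined by $\eta_1$, $q_b$ and $v_b$.
Write $\rho_\tau(v_b)$ as the product of the $\rho_\tau(q_k)$ over the positions used, and differentiate at $\tau=0$.
The derivative of $\rho_\tau(s)\xi$ is $-\Omega_1(\alpha_s,\xi)\alpha_s$, so
\[g'(0)\,\delta=-\sum_{k\text{ used}}\Omega_1(\alpha_{q_k},\delta_{k+1})\,\gamma_k.\]
As $\delta_{k+1}-\delta_k\in\R\alpha_{q_k}$ and $\Omega_1$ is skew-symmetric, this is \eqref{cocycle} with $\mu=-g'(0)$.
\end{proof}

To apply the proposition, we write $\sigma(X)=\sum_{\gamma\in X}K(\gamma,\delta)\gamma$ for a finite set $X$ of roots.
Note that $\sigma(-X)=\sigma(X)$ and $s_\delta\,\sigma(X)=-\sigma(s_\delta X)$.
In particular,
\begin{equation}
\label{stable}
\sigma(X)\in\R\delta\quad\text{whenever $X$ is stable under $s_\delta$.}
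\end{equation}

\section{Skip roots of almost alternating words}
\label{skip sec}

We now turn Proposition~\ref{identity} into restrictions on skip roots.
In the first two results, $P$ is a reduced subword of $Q$ for $w$, the root $\beta$ is in $\Inv(w)$, and $f$ is a linear functional on $V$ with $f(\beta)=0$.

\begin{lemma}
\label{empty}
Let $i<j$ be consecutive $\beta$-positions.
Suppose that $f(\rt(k))>0$ for every skip $k$ with $i<k<j$.
Then every such skip has $[u_k^{-1}\beta:\alpha_{q_k}]=0$.
\end{lemma}

\begin{proof}
The sign of $\beta$ is the same at all of $u_{i+1},\ldots,u_j$.
Let $\delta$ be whichever of $\pm\beta$ is positive there.
Then $u_{i+1},\ldots,u_j$ is a $\delta$-walk with every $h(k)\ge0$.
Since $P$ is reduced, the roots of the positions used list $\Sep(u_{i+1},u_j)$, which is stable under $s_\delta$ by Lemma~\ref{wall}(ii).
By Proposition~\ref{identity} and \eqref{stable}, the sum of $h(k)\rt(k)$ over the skips between $i$ and $j$ lies in $\R\beta$.
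Applying $f$ shows that each of these $h(k)$ is zero.
\end{proof}

The next proposition is the central step.
Its proof applies Proposition~\ref{identity} to two walks, one to find the sign of a scalar and one to make use of that sign.

\begin{proposition}
\label{side}
Suppose there are at least two $\beta$-positions, and let $a<b$ be positions in $P$ with $\rt(b)=-s_\beta\rt(a)$.
Suppose that $f(\rt(k))>0$ for every skip $k$ with $a<k<b$ that is not a $\beta$-position.
Then $f(\rt(a))<0$.
\end{proposition}

\begin{proof}
We argue by induction on $b-a$.
Put $\delta=-\rt(a)$; we must show that $f(\delta)>0$.
The distinct positive roots $\rt(a)$ and $\rt(b)$ are exchanged by $-s_\beta$, so neither is $\beta$.
Their sum is $-K(\beta,\delta)\beta$, so $K(\beta,\delta)<0$.
If $k$ is a $\beta$-position, then $\rt(a)$ and $\rt(b)$ have opposite signs at $u_k$ by Lemma~\ref{wall}(i).
Hence every $\beta$-position lies strictly between $a$ and $b$.

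Let $e$ be the $\beta$-position in $P$.
Set $v_k=u_k$ for $a<k\le e$ and $v_k=s_\beta u_k$ for $e<k\le b$.
This is a $\delta$-walk from $a$ to $b$, which we call the \emph{folded walk}.
It uses the same positions as $P$, except that it skips $e$.
It has $f(\gamma_k)=f(\rt(k))$ for all $k$, and $\gamma_k=\beta$ at each $\beta$-position.
Let $A=v_{a+1}$, $B=v_b$ and $C=v_e=v_{e+1}$.
The root $\delta$ is positive at $A$, $B$ and $C$.

\smallskip
\emph{Step 1: a linear relation.}
Consider any $\delta$-walk from $a$ to $b$ that follows a geodesic from $A$ to $C$ before position $e$, skips $e$, and then follows a geodesic from $C$ to $B$.
The folded walk is one example.
Since $\delta$ is positive along both geodesics, $h(k)\ge0$ for all $k$.
Let $Z$ be the set of roots that are positive at $A$ and $B$ and negative at $C$.
Then $Z\subseteq\Sep(A,C)$ and $-Z\subseteq\Sep(C,B)$, and the remaining elements of these two sets partition $\Sep(A,B)$.
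Therefore
\[\sum_{k\text{ used}}K(\gamma_k,\delta)\gamma_k=\sigma(\Sep(A,C))+\sigma(\Sep(C,B))=\sigma(\Sep(A,B))+2\sigma(Z).\]

Let $Z_0=\set{\gamma\in Z:s_\delta\gamma\notin Z}$.
If $\gamma\in Z$, then $\gamma\neq\pm\delta$, so $s_\delta\gamma$ is positive at $A$ and $B$ by Lemma~\ref{wall}(i).
If moreover $K(\gamma,\delta)\ge0$, then $s_\delta\gamma=\gamma-K(\gamma,\delta)\delta$ is negative at $C$, and so lies in $Z$.
Thus $K(\gamma,\delta)<0$ for all $\gamma\in Z_0$.
The sets $Z-Z_0$ and $\Sep(A,B)$ are stable under $s_\delta$, the latter by Lemma~\ref{wall}(ii).
Now Proposition~\ref{identity} and \eqref{stable} give
\begin{equation}
\label{fold}
\sum_{k\text{ skipped}}h(k)\,\gamma_k+\sum_{\gamma\in Z_0}|K(\gamma,\delta)|\,(-\gamma)=\nu\delta,
\end{equation}
with the same real number $\nu$ for all of the walks under consideration.

\smallskip
\emph{Step 2: $\nu\ge0$.}
By Proposition~\ref{Px}(i), the word $q_{a+1}\cdots q_{e-1}$ has a reduced subword for $A^{-1}C$ whose skip roots are positive at $A^{-1}C$.
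Likewise $q_{e+1}\cdots q_{b-1}$ has a reduced subword for $C^{-1}B$ whose skip roots are positive at $1$.
Together these define a walk as in Step~1 in which $\gamma_k$ is positive at $C$ for every skipped $k$, including $k=e$.
For this walk, the left side of \eqref{fold} is a nonnegative combination of roots that are positive at $C$.
Since $\delta$ is positive at $C$, it follows that $\nu\ge0$.

\smallskip
\emph{Step 3: the folded walk skips some $k$ with $h(k)>0$ and $f(\gamma_k)>0$.}
Let $i<j$ be consecutive $\beta$-positions.
Put $\beta_k=v_k^{-1}\beta$ and $\omega_k=\Omega_k(\beta_k,\delta_k)$.
We have $\beta_{i+1}=\alpha_{q_i}$, $\delta_{i+1}=\delta_i$ and $\beta_j=\alpha_{q_j}$.
Lemmas~\ref{admissible} and~\ref{Omega}(i) give
\[\omega_{i+1}=2h(i)-K(\beta,\delta)>0\qquad\text{and}\qquad\omega_j=K(\beta,\delta)-2h(j)<0.\]
So $\omega_{k+1}\neq\omega_k$ for some $k$ with $i<k<j$.
Since $v_{i+1},\ldots,v_j$ is a $\beta$-walk, both $\beta_k$ and $\delta_k$ are admissible at $k$.
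By Lemma~\ref{Omega}(ii), the position $k$ must be skipped.
It is not a $\beta$-position, so $f(\gamma_k)>0$.
By Lemma~\ref{empty}, $[\beta_k:\alpha_{q_k}]=0$.
Equation~\eqref{Omega step} now forces $h(k)\neq0$, as desired.

\smallskip
\emph{Step 4: conclusion.}
Each $\gamma\in Z$ lies in $\Sep(A,C)$, while $-\gamma$ lies in $\Sep(C,B)$.
So there are positions $a',b'\in P$ with $a<a'<e<b'<b$ such that $\gamma=\rt(a')$ and $-\gamma=s_\beta\rt(b')$.
By induction, $f(\gamma)<0$.
Apply $f$ to \eqref{fold} for the folded walk.
Every term on the left is nonnegative, and one is positive by Step~3.
Thus $\nu f(\delta)>0$, and Step~2 implies that $f(\delta)>0$.
\end{proof}

The following consequence is our substitute for the lemmas on triples of pipes in~\cite{BCCP,Cartier}.

\begin{cor}
\label{corner}
Let $xs$ and $xt$ be distinct elements covering $x$ in $[1,w]$, and let $\Psi$ be the set of roots in the span of $x\alpha_s$ and $x\alpha_t$.
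Then every skip root of $P_x$ lying in $\Psi$ is $x\alpha_s$ or $x\alpha_t$.
\end{cor}

\begin{proof}
The set $\Psi$ is a dihedral root system with $2m$ roots, where $m=m(s,t)<\infty$.
A root of $\Psi$ is positive if and only if it is positive at $x$.
All $m$ positive roots of $\Psi$ lie in $\Inv(xs\join xt)\subseteq\Inv(w)$.
Let $e_1<\cdots<e_m$ be the positions in $P_x$ having these roots, and put $\theta_p=\rt(e_p)$.

For any $u\in W$, the roots of $\Psi$ that are positive at $u$ are the $m$ consecutive roots in some open half-plane.
A root of $\Psi$ of the form $u\alpha_q$ must be one of the two outermost of these.
It follows that $\theta_1,\ldots,\theta_m$ are in angular order, with $\set{\theta_1,\theta_m}=\set{x\alpha_s,x\alpha_t}$.
It also follows that if $\rt(k)$ is a positive root of $\Psi$, then either $k\le e_1$ and $\rt(k)\in\set{\theta_1,\theta_m}$, or $e_{p-1}<k\le e_p$ and $\rt(k)=\theta_p$ for some $p>1$.

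Suppose that $\beta=\theta_p$ is a skip root, with $1<p<m$.
Let $a=e_{p-1}$, and let $b$ be the first position after $e_p$ with root $\theta_{p+1}=-s_\beta\theta_{p-1}$.
There are at least two $\beta$-positions between $a$ and $b$.
The skip roots of $P_x$ in $\Psi$ are positive, so every skip strictly between $a$ and $b$ whose root is in $\Psi$ is a $\beta$-position.
If $b\notin P_x$, flip $b$; this changes neither the subword before $b$ nor the root of $b$.
Proposition~\ref{side} then applies with $f=f_{x,\set{s,t}}$ and gives $f(\theta_{p-1})<0$.
This is a contradiction, because $f$ vanishes on $\Psi$.
\end{proof}

\section{Reduced subwords and lattice congruences}
\label{cong sec}

We are ready to prove Theorems~\ref{cong}, \ref{converse} and~\ref{hasse}.
We recognize congruences by the following variant of a lemma of Gr\"atzer~\cite{Gratzer}.

\begin{lemma}
\label{local}
Let $\equiv$ be an equivalence relation on a finite lattice whose classes are order-convex and connected in the Hasse diagram.
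Suppose that the following condition and its dual hold.
\begin{enumerate}
\item[$(*)$] If distinct elements $y$ and $z$ cover $x$, and $x\equiv y$, then $z\equiv y\join z$.
\end{enumerate}
Then $\equiv$ is a lattice congruence.
\end{lemma}

\begin{proof}
We show by downward induction on $x$ that if $x\le y$, $x\equiv y$ and $x\le u$, then $u\equiv y\join u$.
This is clear if $x=y$ or $x=u$.
Otherwise choose $x\lessdot y'\le y$ and $x\lessdot z\le u$.
By convexity $x\equiv y'\equiv y$.
Hence $z\equiv y'\join z$, trivially if $y'=z$ and by $(*)$ if not.
Induction at $z$ gives $u\equiv y'\join u$, and induction at $y'$ gives $y'\join u\equiv y\join u$.

Replacing $u$ by $x\join u$, we see that $x\join u\equiv y\join u$ for all $u$ whenever $x$ and $y$ are comparable and equivalent.
By connectedness, the same holds whenever $x\equiv y$.
The argument for meets is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cong}]
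Saturated chains are geodesics, so the classes of $\Theta_{Q,w}$ are order-convex and connected by Proposition~\ref{Px}(iii).
The reverse of an almost alternating word is almost alternating.
By Proposition~\ref{anti} and Lemma~\ref{local}, it therefore suffices to check $(*)$.

Let $xs$ and $xt$ be distinct elements covering $x$ in $[1,w]$, with $x\equiv xs$.
Let $\Psi$ be as in Corollary~\ref{corner}, and let $\beta=x\alpha_t$.
By Proposition~\ref{Px}(ii), $x\alpha_s$ is not a skip root of $P_x$.
By Corollary~\ref{corner}, the only possible skip root of $P_x$ in $\Psi$ is $\beta$.
Now $P_{xt}$ is in the same $\beta$-family as $P_x$, and $s_\beta$ preserves $\Psi$.
So the only possible skip root of $P_{xt}$ in $\Psi$ is $-\beta$, which is positive at $x\,w_0(s,t)$.
Each root outside $\Psi$ has the same sign at $xt$ as at $x\,w_0(s,t)$.
Thus all skip roots of $P_{xt}$ are positive at $x\,w_0(s,t)=xs\join xt$, which means that $xt\equiv xs\join xt$.
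\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
One direction follows from Theorem~\ref{cong}.
For the other, suppose that $Q$ is not almost alternating.
Then for some noncommuting $s$ and $t$, the restriction of $Q$ to $\set{s,t}$ has a run of length at least two that is neither the first run nor the last.
The restriction has at least $m=m(s,t)$ runs.
In the simply laced case this is because $m=3$, and in the other case it is because a word containing $w_0$ contains $w_0(s,t)$.
So $Q$ has a factor $Q'$ whose restriction to $\set{s,t}$ has exactly $m$ runs, with the first and last of length one and some other of length at least two.

Let $w=w_0(s,t)$.
A reduced subword of $Q'$ for $w$ takes one letter from each run.
Let $\theta_1,\ldots,\theta_m$ be the roots of its positions, in order.
Then $\set{\theta_1,\theta_m}=\set{\alpha_s,\alpha_t}$, and the $\theta_p$-positions are the positions of the $p$th run.
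By Proposition~\ref{Px}(ii), the relation $\Theta_{Q',w}$ has $s\equiv1\equiv t$ but does not contract every edge.
A congruence of $[1,w]$ with $s\equiv1\equiv t$ has $1\equiv s\join t=w$, and so contracts every edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hasse}]
In a quotient of a finite lattice, one class covers another if and only if the classes are distinct and some element of the first covers some element of the second.
Let $y\lessdot yt$ be an uncontracted edge with root $\beta$.
By Proposition~\ref{Px}(ii), $P_{yt}$ is obtained from $P_y$ by flipping a skip with root $\beta$.
Since $y^{-1}$ sends all skip roots of $P_y$ to positive roots and sends $\beta$ to a simple root, $\beta$ spans an extreme ray of their cone.

Conversely, suppose that $P_{x'}$ is obtained from $P_x$ by flipping a skip $i$ whose root $\beta$ is positive and spans an extreme ray.
Let $e>i$ be the $\beta$-position in $P_x$.
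Then $\beta$ is a skip root of $P_x$ and $-\beta$ is a skip root of $P_{x'}$, so $\beta\in\Sep(x,x')$.
It follows that $e$ is the last $\beta$-position and $i$ is the first.
The cone generated by the skip roots of $P_x$ is pointed and polyhedral.
So some linear functional $f$ vanishes on $\beta$ and is positive on all other skip roots of $P_x$.

We claim that each skip root $\gamma=\rt(k)\neq\beta$ of $P_x$ is positive at $x'$.
If $k$ is not between $i$ and $e$, then $\gamma$ is a skip root of $P_{x'}$ and the claim holds.
If $i<k<e$, then $s_\beta\gamma$ is a skip root of $P_{x'}$.
By Lemma~\ref{empty}, the positive root $u_k^{-1}\beta$ does not involve $\alpha_{q_k}$, so $K(\beta,\gamma)=K(u_k^{-1}\beta,\alpha_{q_k})\le0$.
Then $\gamma=s_\beta\gamma+|K(\beta,\gamma)|(-\beta)$ is positive at $x'$, proving the claim.

A geodesic from $x$ to $x'$ stays in $[1,w]$ and passes through an edge $y\lessdot yt$ with root $\beta$.
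By the claim, all skip roots of $P_x$ are positive at $y$, so $P_y=P_x$.
By Proposition~\ref{Px}(ii), $P_{yt}=P_{x'}$.
\end{proof}

\section{Reduced subwords and shards}
\label{shard sec}

This last section proves Theorem~\ref{identify} and Corollary~\ref{multi}.
We say that two edges $x\lessdot xs$ and $y\lessdot yt$ \emph{lie in the same shard} if they have the same root $\beta$ and
\[\Inv(x)\cap\Inv(s_\beta)=\Inv(y)\cap\Inv(s_\beta).\]
For finite $W$, this agrees with the geometric notion in~\cite{congruence,sort_camb}.
Indeed, the hyperplane of $\beta$ is cut into shards along its intersections with the hyperplanes of the other roots in $\Inv(s_\beta)$.
The following lemma is well known for finite $W$ (see~\cite{congruence}), and we include a proof that applies to any interval $[1,w]$.

\begin{lemma}
\label{same shard}
If two edges of $[1,w]$ lie in the same shard, then any lattice congruence of $[1,w]$ contracts both or neither.
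\end{lemma}

\begin{proof}
Let the edges be $x\lessdot xs$ and $y\lessdot yt$, with root $\beta$.
We use induction on the length of $v=x^{-1}y$, the case $v=1$ being trivial.
Since $v\alpha_t=\alpha_s$, we have $sv=vt>v$.
Choose $q\in S$ with $q\le v$.
Then $q\neq s$, and both $q$ and $s$ are below $sv$.
So $m=m(q,s)$ is finite and $w_0(q,s)\le sv$, whence $z=s\,w_0(q,s)$ is below $v$.
Thus $x'=xz$ lies on a geodesic from $x$ to $y$.
There is an $s'\in\set{q,s}$ with $z\alpha_{s'}=\alpha_s$, and $x'\lessdot x's'$ is an edge of $[1,w]$ with root $\beta$.
No root of $\Inv(s_\beta)$ changes sign along the geodesic, so this edge lies in the same shard as the given two.
By induction, it is enough to compare it with $x\lessdot xs$.

Let $\theta_1,\ldots,\theta_m$ be the positive roots in the span of $x\alpha_q$ and $x\alpha_s$, in angular order.
All of them except $\beta$ change sign between $x$ and $x'$.
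If $\beta=\theta_p$ with $1<p<m$, then $\theta_{p-1}\in\Inv(s_\beta)$, which is impossible.
So we may assume that $\beta=\theta_1$.
Since $\beta$ is outermost among the roots of this plane that are positive at $x$, the roots $\theta_2,\ldots,\theta_m$ all have the same sign at $x$.
Hence $x$ and $x'$ are comparable.
If $x\le x'$, then $xs\meet x'=x$ and $xs\join x'=x's'$, so a congruence contracts both edges or neither.
The case $x'\le x$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{identify}]
Let $y\lessdot yt$ be skippable, with $Q=Q_1\,t\,Q_2$ as in the definition.
By Proposition~\ref{Px}(i), $Q_1$ has a reduced subword for $y$ whose skip roots are positive at $y$, and $Q_2$ has a reduced subword for $y^{-1}w$ whose skip roots are positive at $1$.
Their union is a reduced subword of $Q$ for $w$ whose skip roots are all positive at $y$, so it is $P_y$.
One of its skip roots is $y\alpha_t$, so $y\not\equiv yt$.
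By Theorem~\ref{cong} and Lemma~\ref{same shard}, $\Theta_{Q,w}$ contracts no edge in the same shard as a skippable edge.

Conversely, let $x\lessdot xs$ be an uncontracted edge with root $\beta$.
Then $P_x$ has at least two $\beta$-positions, and the first is a skip $i$ with root $\beta$.
With $y=u_i$, the edge $y\lessdot yq_i$ is skippable and has root $\beta$.
We show that it lies in the same shard as $x\lessdot xs$.

The map $\gamma\mapsto\gamma'=-s_\beta\gamma$ is an involution on $\Inv(s_\beta)-\set{\beta}$.
By Lemma~\ref{wall}(i), each of $\Inv(x)$ and $\Inv(y)$ contains exactly one root of each pair $\set{\gamma,\gamma'}$.
If the two edges lie in different shards, then some pair has $\gamma\in\Inv(y)$ and $\gamma'\in\Inv(x)$.
Both roots are then in $\Inv(w)$, so $\gamma=\rt(a)$ and $\gamma'=\rt(b)$ for positions $a,b\in P_x$ with $a<i<b$.
Proposition~\ref{side}, applied with $f=f_{x,\set{s}}$, shows that $\gamma$ is negative at $x$.
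Thus $\Inv(x)$ contains both $\gamma$ and $\gamma'$, a contradiction.

We have proved the second assertion of the theorem.
By Lemma~\ref{same shard}, a congruence that contracts no skippable edge contracts only edges that $\Theta_{Q,w}$ contracts.
Since its classes are intervals, it refines $\Theta_{Q,w}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{multi}]
The element $w_0$ is the join of $S$, so it is $c$-sortable by \cite[Theorem~1.2]{sort_camb}.
This means that $w_0(c)$ is a concatenation of subwords of $c$, each contained in the one before.
If $s$ precedes $t$ in $c$, the restriction of $c^kw_0(c)$ to $\set{s,t}$ is therefore a power of $st$ followed by a power of a single letter.
So $c^kw_0(c)$ is almost alternating, and Theorem~\ref{cong} applies.

An edge that is skippable for $c^kw_0(c)$ is skippable for $c^{k+1}w_0(c)$, so $\Theta_c^{k+1}$ refines $\Theta_c^k$ by Theorem~\ref{identify}.
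The word $w_0(c)$ contains every element of $W$, so every edge $y\lessdot yt$ with $\ell(yt)\le k$ is skippable for $c^kw_0(c)$.
In particular, no edge is contracted when $k\ge\ell(w_0)$.
The equality $\Theta_c^1=\Theta_c$ is the result of~\cite{PS} quoted in the introduction.
\end{proof}

\begin{example}
\label{not sub}
Let $W=S_4$, $c=s_1s_2s_3$ and $k=2$.
Writing $i$ for $s_i$, the word is $Q=123\,123\,123\,12\,1$.
We write permutations in one-line notation.

Each edge descending from $4312$ or $4213$ lies in the same shard as one of
\[1234\lessdot1243,\qquad 1324\lessdot3124,\qquad 1243\lessdot1423,\qquad 1234\lessdot2134.\]
These four edges are skippable, because their upper ends have length at most two.
So $4312$ and $4213$ are bottom elements of $\Theta_c^2$.

Their meet is $4123$.
The shard of $1423\lessdot4123$ contains one other edge, namely $1432\lessdot4132$.
If either edge were skippable, then $Q_1$ would contain $s_3s_2$, and $Q_2$ would be a suffix of the word $23121$ containing $s_1s_2s_3$.
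There is no such suffix.
Thus $1423\equiv4123$, and the bottom elements of $\Theta_c^2$ are not closed under meets.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCCP}
N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud,
\emph{Lattices of acyclic pipe dreams},
Algebr. Comb. \textbf{8} (2025), 817--856.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti,
\emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics \textbf{231}, Springer, 2005.

\bibitem{Cartier}
N.~Cartier,
\emph{Lattice properties of acyclic alternating pipe dreams},
arXiv:2311.10435.

\bibitem{CLS}
C.~Ceballos, J.-P.~Labb\'e and C.~Stump,
\emph{Subword complexes, cluster complexes, and generalized multi-associahedra},
J. Algebraic Combin. \textbf{39} (2014), 17--51.

\bibitem{Gratzer}
G.~Gr\"atzer,
\emph{A technical lemma for congruences of finite lattices},
Algebra Universalis \textbf{72} (2014), 53--55.

\bibitem{JS}
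D.~Jahn and C.~Stump,
\emph{Bruhat intervals, subword complexes and brick polyhedra for finite Coxeter groups},
Math. Z. \textbf{304} (2023).

\bibitem{KM}
A.~Knutson and E.~Miller,
\emph{Subword complexes in Coxeter groups},
Adv. Math. \textbf{184} (2004), 161--176.

\bibitem{Pilaud}
V.~Pilaud,
\emph{Brick polytopes, lattice quotients, and Hopf algebras},
J. Combin. Theory Ser. A \textbf{155} (2018), 418--457; extended version arXiv:1505.07665.

\bibitem{PS}
V.~Pilaud and C.~Stump,
\emph{Brick polytopes of spherical subword complexes and generalized associahedra},
Adv. Math. \textbf{276} (2015), 1--61.

\bibitem{congruence}
N.~Reading,
\emph{Lattice congruences of the weak order},
Order \textbf{21} (2004), 315--344.

\bibitem{cambrian}
N.~Reading,
\emph{Cambrian lattices},
Adv. Math. \textbf{205} (2006), 313--353.

\bibitem{sort_camb}
N.~Reading,
\emph{Sortable elements and Cambrian lattices},
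Algebra Universalis \textbf{56} (2007), 411--437.

\bibitem{RS}
N.~Reading and D.~Speyer,
\emph{Sortable elements in infinite Coxeter groups},
Trans. Amer. Math. Soc. \textbf{363} (2011), 699--761.

\bibitem{Vinberg}
E.~B.~Vinberg,
\emph{Discrete linear groups generated by reflections},
Math. USSR-Izv. \textbf{5} (1971), 1083--1119.

\end{thebibliography}

\end{document}
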